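\documentclass[preprint]{elsarticle}

\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newenvironment{prf}[1][Proof]{\par\medskip\noindent\textsc{#1.} }{\hfill$\square$\par\medskip}

\def\bara{B\'ar\'any}
\def\cara{Carath\'eodory}
\def\R{\mathbb{R}}
\def\S{\mathbf{S}}
\def\U{\mathcal{U}}
\def\F{\mathcal{F}}
\def\conv{\operatorname{conv}}
\def\zero{{\bf 0}}

\begin{document}

\begin{frontmatter}

\title{Stability and gaps for the colourful simplicial depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $d+1$ colours in $\R^d$, each made of $d+1$ points whose convex hull contains $\zero$. Sarrabezolles proved that at least $d^2+1$ colourful simplices contain $\zero$. We show that, for $d\geq 2$, their number is either exactly $d^2+1$ or at least $d^2+d$, and that the extremal cases are classified by the trees on $d+1$ nodes. For generic configurations, this is the first of a series of gaps. Apart from a parity restriction, the series ends at $d^2+(2+o(1))d^{3/2}$ for even $d$ and at $d^2+(\sqrt2+o(1))d^{3/2}$ for odd $d$, and every further value occurs up to $d^{d+1}-d^{d/2+2}$. The exponent $d/2+2$ is optimal up to an additive constant. The main step is a structure theorem for small minimal octahedral systems.
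\end{abstract}

\end{frontmatter}

\section{Introduction}

In this paper, a {\em configuration} consists of $d+1$ families $\S_1,\ldots,\S_{d+1}$, the {\em colours}, of $d+1$ points in $\R^d$, with $\zero\in\conv(\S_i)$ for every $i$. Points are labelled and may coincide. A {\em colourful simplex} is a choice of one point of each colour. It is {\em hitting} if its convex hull contains $\zero$, and the {\em depth} of the configuration is the number of hitting simplices. The depth is positive by the colourful \cara{} theorem of \bara~\cite{Bar82}. A configuration is {\em generic} if any $d$ of its points are linearly independent. We write $\Sigma(d)$ for the set of depths of generic configurations.

Deza, Huang, Stephen, and Terlaky~\cite{DHST06} found configurations of depths $d^2+1$ and $d^{d+1}+1$ and conjectured that these are the two ends of $\Sigma(d)$. They also showed that the elements of $\Sigma(d)$ are even when $d$ is odd. Accordingly, we call an integer $D$ {\em admissible} if $d$ or $D$ is even. After successive lower bounds in~\cite{BM07,ST08,DSX11,DMS14}, Sarrabezolles~\cite{Sar15} proved that the minimum depth is $d^2+1$. Adiprasito, Brinkmann, Padrol, Pat\'ak, Pat\'akov\'a, and Sanyal~\cite{ABPPPS} then proved that $\max\Sigma(d)=d^{d+1}+1$.

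We strengthen the theorem of Sarrabezolles by finding all cases of equality, together with the sharp bound in all other cases. No general position is needed.

\begin{theorem}\label{thm:first}
For $d\geq2$, every configuration has depth $d^2+1$ or depth at least $d^2+d$, and both numbers belong to $\Sigma(d)$. Up to relabelling the points within each colour, the sets of hitting simplices of the configurations of depth $d^2+1$ are in bijection with the $(d+1)^{d-1}$ trees on $\{1,\ldots,d+1\}$.
\end{theorem}

There are further gaps. Call a pair $(s,c)$ of nonnegative integers {\em rectangular} if it equals $(x+y,xy)$ for some nonnegative integers $x$ and $y$. Call it {\em allowed} if it is rectangular or if $c\leq(s-1)^2/4$. An allowed pair satisfies $c\leq s^2/4$.

\begin{theorem}\label{thm:bands}
Let $d\geq 2$. Every element of $\Sigma(d)$ smaller than $d^2+1+\frac12(d-1)^2$ has the form
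\begin{equation}\label{eq:form}
d^2+1+s(d-1)-2c
\end{equation}
for an allowed pair $(s,c)$ with $s\leq d-1$. Conversely, if $(s,c)$ is a sum of rectangular pairs and $s\leq d-1$, then the number~\eqref{eq:form} belongs to $\Sigma(d)$.
\end{theorem}

For each $s\leq d-1$, the extreme values $c=0$ and $c=\lfloor s^2/4\rfloor$ thus occur. For $s\leq7$, every allowed pair is a sum of rectangular pairs. For instance, $\Sigma(20)$ begins with
$$401,\ 420,\ 437,\ 439,\ 454,\ 456,\ 458,\ 469,\ 471,\ 473,\ 475,\ 477,\ 484,\ 488.$$
The last theorem shows where these gaps stop, and that gaps reappear near the maximum.

\begin{theorem}\label{thm:range}
Let $d\geq4$.
\begin{enumerate}
\item[\textup{(i)}] Every admissible integer between $d^2+1+\frac12(d-1)^2$ and $d^{d+1}-d^{d/2+2}$ belongs to $\Sigma(d)$.
\item[\textup{(ii)}] As $d\to\infty$, the largest admissible integer below $d^{d+1}-d^{d/2+2}$ that is not in $\Sigma(d)$ equals $d^2+(2+o(1))d^{3/2}$ for even $d$, and $d^2+(\sqrt2+o(1))d^{3/2}$ for odd $d$.
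\item[\textup{(iii)}] An integer $D$ with $0\leq d^{d+1}+1-D<2(d-2)^{(d+1)/2}$ belongs to $\Sigma(d)$ if and only if $D\equiv2\pmod{d-1}$.
\end{enumerate}
\end{theorem}

These results do not determine $\Sigma(d)$ completely. They leave undecided $O(d^{5/4})$ integers below the range of (i), and some integers between the ranges of (i) and (iii). Part (ii) is analogous to a theorem of Bj\"orner and Linusson~\cite{BL99} on the numbers of vertices of simple polytopes, where the last gap is also of order $d^{3/2}$.

Our proof refines the decomposition of octahedral systems used in~\cite{Sar15}, and combines it with a homological result that was proved in~\cite{ABPPPS} in order to bound the depth from above. Section~\ref{sec:prelim} sets up these tools and a product construction. Section~\ref{sec:proof} contains the structure theorem and the proofs of Theorems~\ref{thm:first} and~\ref{thm:bands}. Theorem~\ref{thm:range} is proved in Section~\ref{sec:range}.

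\section{Preliminaries}\label{sec:prelim}

Throughout, $d\geq2$, $n=d+1$, and $m=d-1$. Note that $nm+2=d^2+1$.

\subsection{Octahedral systems}

Fix disjoint {\em classes} $V_1,\ldots,V_n$ of $n$ {\em vertices} each. The elements of $V_1\times\cdots\times V_n$ are called {\em edges}. A {\em box} is a product $X_1\times\cdots\times X_n$ of two-element sets $X_i\subseteq V_i$. A set of edges $\Omega$ is an {\em octahedral system} if it meets every box in an even number of edges. We write $\delta_\Omega(v)$ for the set of edges of $\Omega$ having $v$ as a coordinate. The class $V_i$ is {\em covered} if $\delta_\Omega(v)\neq\emptyset$ for all $v\in V_i$, and $I(\Omega)$ denotes the set of indices of the covered classes.

The {\em sum} of sets of edges is their symmetric difference. Sums of octahedral systems are octahedral. An {\em umbrella of colour $i$} is a set of $n$ edges that differ only in the $i$th coordinate. The octahedral systems are exactly the sums of umbrellas~\cite{DMS14,Sar15}.

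A nonempty octahedral system is {\em minimal} if it contains no other nonempty octahedral system. Removing minimal subsystems one after another shows that every octahedral system is a disjoint union of minimal ones.

\begin{lemma}\label{lem:basic}
Let $\Omega$ be an octahedral system.
\begin{enumerate}
\item[\textup{(i)}] If $i\notin I(\Omega)$, then $\delta_\Omega(v)$ is octahedral for every $v\in V_i$.
\item[\textup{(ii)}] If $\Omega$ is minimal, then $I(\Omega)\neq\emptyset$ and the coordinates outside $I(\Omega)$ are constant on $\Omega$.
\item[\textup{(iii)}] If $\Omega$ is minimal and $i\in I(\Omega)$, then $\Omega$ is not a sum of octahedral systems on each of which the $i$th coordinate is constant.
\end{enumerate}
\end{lemma}

\begin{prf}
For (i), take $w\in V_i$ with $\delta_\Omega(w)=\emptyset$, and let $v\neq w$. A box with $v\notin X_i$ misses $\delta_\Omega(v)$. If $v\in X_i$, then the edges of $\delta_\Omega(v)$ in the box are the edges of $\Omega$ in the box obtained by replacing $X_i$ with $\{v,w\}$.

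For (ii), if $i\notin I(\Omega)$, then by (i) and minimality a nonempty set $\delta_\Omega(v)$ with $v\in V_i$ equals $\Omega$. If $I(\Omega)$ were empty, $\Omega$ would thus be a single edge, which is not octahedral.

For (iii), given such a sum, each $\delta_\Omega(v)$ with $v\in V_i$ would be the sum of some of its terms. It would then be a nonempty proper octahedral subsystem of $\Omega$.
\end{prf}

Given a configuration, we identify $V_i$ with $\S_i$ and call the set of hitting simplices its {\em system}.

\begin{lemma}\label{lem:geom}
The system $\Omega$ of a generic configuration is a minimal octahedral system in which all classes are covered.
\end{lemma}

\begin{prf}
That $\Omega$ is octahedral is the Octahedron Lemma~\cite{BM07,DHST06}. That every point belongs to a hitting simplex is~\cite[Theorem~2.3]{Bar82}.

For minimality, we use the following result of~\cite[Theorem~2.3 and Corollary~2.6]{ABPPPS}. Suppose that $\zero$ is in the relative interior of each $\conv(\S_i)$ and in the convex hull of no $d$ points of distinct colours. Then, for any two hitting simplices $e$ and $e'$, there is a set $B$ of non-hitting colourful simplices such that $\partial e+\partial e'=\partial B$ modulo $2$.

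A generic configuration satisfies these hypotheses. For $e\neq e'$, the conclusion says that $B\cup\{e,e'\}$ meets every umbrella, and hence every octahedral system, in an even number of edges. An octahedral subsystem of $\Omega$ containing $e$ therefore contains $e'$.
\end{prf}

\begin{lemma}\label{lem:perturb}
Let $\overline\Omega$ be the system of a configuration in which no point is $\zero$, and let $e\in\overline\Omega$. There is a generic configuration whose system $\Omega$ satisfies $e\in\Omega\subseteq\overline\Omega$. If no $d$ points of distinct colours have $\zero$ in their convex hull, we can take $\Omega=\overline\Omega$.
\end{lemma}

\begin{prf}
All the moves below can be made arbitrarily small. First move the points $e_1,\ldots,e_n$ of $e$ so that they span a $d$-simplex with $\zero$ in its interior.

Next, fix $i$ and write $\zero$ as a convex combination of the original points of $\S_i$. The weight of $e_i$ is less than $1$, since $e_i\neq\zero$. Replace the weights with nearby positive ones, and translate the other $d$ points of $\S_i$ so that the weighted sum is again $\zero$. Move $d-1$ of these points so that they form a basis with $e_i$, and adjust the last one to preserve the weighted sum. Now $\zero$ is interior to $\conv(\S_i)$.

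These interior conditions are open, so we can finally make the configuration generic. Small moves create no hitting simplex. Under the last hypothesis, \cara's theorem shows that every hitting simplex has $\zero$ in its interior, so they destroy none either.
\end{prf}

\subsection{Tree systems}

Graphs will have {\em nodes} and {\em links}. Let $\tau$ be a tree on a nonempty set of nodes $I\subseteq\{1,\ldots,n\}$. For each $i\in I$, choose distinct vertices $v_{ij}\in V_i$, one for each neighbour $j$ of $i$. For each $i\notin I$, choose a vertex $v_i\in V_i$. Given $r\in I$, let $U_r$ be the umbrella of colour $r$ whose $i$th coordinate is $v_i$ for $i\notin I$ and $v_{ij}$ for $i\in I\setminus\{r\}$, where $j$ follows $i$ on the path from $i$ to $r$. The sum of the $U_r$ is a {\em tree system on $I$}. Systems of this kind are built inductively in~\cite[Section~2]{DMS14}.

If $r$ and $j$ are adjacent, then $U_r$ and $U_j$ share exactly one edge, whose $r$th coordinate is $v_{rj}$. Umbrellas of distinct nonadjacent nodes are disjoint. The tree system thus consists, for each $r$, of the edges of $U_r$ whose $r$th coordinate is none of the $v_{rj}$. We say that these edges have {\em root} $r$. There are $n-\deg_\tau(r)\geq1$ of them, hence $|I|m+2$ edges in all.

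Two edges with distinct roots $r$ and $r'$ differ exactly in the coordinates indexed by the path from $r$ to $r'$, ends included. This has two consequences.
\begin{enumerate}
\item[(T1)] Two distinct edges of the system that differ only in the $i$th coordinate both lie in $U_i$.
\item[(T2)] Two nodes $i$ and $j$ are adjacent if and only if some two edges of the system differ exactly in the coordinates $i$ and $j$.
\end{enumerate}

\begin{lemma}\label{lem:tree}
Let $\Omega$ be a minimal octahedral system with $k$ covered classes and $km+2$ edges. If $\Omega$ is a sum of at most $k$ umbrellas, then it is a tree system on $I(\Omega)$.
\end{lemma}

\begin{prf}
By Lemma~\ref{lem:basic}(iii), the sum has exactly one umbrella $U_i$ of each colour $i\in I(\Omega)$. Consider the incidence graph between these umbrellas and the edges of their union. It is acyclic, because the $i$th coordinate would change exactly once along a cycle through $U_i$. Each $U_i$ shares at most one edge with each of the $k-1<n$ other umbrellas, so it has an edge lying in no other. The umbrellas of any component therefore sum to a nonempty subsystem of $\Omega$. By minimality, the graph is connected.

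Let $\nu(e)$ be the number of umbrellas containing an edge $e$ of the union. Since the graph is a tree, $\sum_e(\nu(e)-1)=k-1$. Since $km+2=kn-2\sum_e\lfloor\nu(e)/2\rfloor$, we also have $\sum_e\lfloor\nu(e)/2\rfloor=k-1$. Hence $\nu(e)\leq2$ for all $e$, and the pairs $\{i,j\}$ with $U_i\cap U_j\neq\emptyset$ form a tree.

Let $v_{ij}$ be the $i$th coordinate of the edge in $U_i\cap U_j$. For fixed $i$, these vertices are distinct because $\nu\leq2$. The $i$th coordinate is constant along any path of umbrellas with no umbrella of colour $i$, so the umbrellas have the required form.
\end{prf}

\begin{lemma}\label{lem:realize}
Every tree system on $\{1,\ldots,n\}$ is the system of a generic configuration.
\end{lemma}

\begin{prf}
Index the coordinates of $\R^d$ by the $d$ links of the tree. The coordinate $\{i,j\}$ is set to $d$ on $v_{ij}$ and $v_{ji}$, to $-1$ on the other vertices of $V_i\cup V_j$, and to $0$ elsewhere. The points of each colour sum to $\zero$.

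Consider a colourful simplex with nonnegative weights $\lambda_i$, not all zero. The weighted sum vanishes if and only if each link $\{i,j\}$ satisfies an equation $\xi\lambda_i+\xi'\lambda_j=0$, where $\xi,\xi'\in\{d,-1\}$ are the coordinates of the two chosen points. On a tree, these equations can be solved if and only if exactly one of $v_{ij}$ and $v_{ji}$ is chosen for each link, and all weights are then positive.

In that case, orient the link from $i$ to $j$ if $v_{ij}$ is chosen. Every out-degree is at most $1$, so there is a unique sink $r$ and all links point towards it. The hitting simplices are thus exactly the edges of the tree system. Lemma~\ref{lem:perturb} completes the proof.
\end{prf}

\subsection{Decompositions}\label{subsec:dec}

The {\em excess} of a minimal octahedral system $\Omega$ is
$$E(\Omega)=|\Omega|-|I(\Omega)|m-2.$$
We express it in terms of the excesses of systems with fewer covered classes. The construction follows the suitable decomposition of~\cite{Sar15} and the bipartite graph attached to it there. The differences are that we minimize over a larger family of sets of umbrellas, and that we split the remainder into minimal systems.

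Let $\Omega$ be minimal, with $I=I(\Omega)$ of size $k\geq2$. Renumber the classes so that $1\in I$. Let $G$ be the set of all edges that agree with those of $\Omega$ outside $I$. A {\em layer} is the set of edges of $G$ with a given first coordinate. A set $\U$ of umbrellas of colour $1$ contained in $G$, with union $W$, is {\em splitting} if $\Omega\triangle W$ meets every layer in an octahedral system. For any $v\in V_1$, the umbrellas of colour $1$ through the edges of $\delta_\Omega(v)$ form a splitting set, by Lemma~\ref{lem:basic}(i).

Fix a splitting set $\U$ of minimum size. Partition $\Omega\triangle W$ into minimal systems $\Omega_1,\ldots,\Omega_t$, the {\em pieces}, each contained in a layer. Let $\Gamma$ be the bipartite graph whose nodes are the umbrellas of $\U$ and the pieces, two nodes being linked when they share an edge.

\begin{lemma}\label{lem:dec}
This decomposition has the following properties.
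\begin{enumerate}
\item[\textup{(i)}] $1\leq|\U|\leq|\Omega|/n$.
\item[\textup{(ii)}] Every octahedral system $\Theta$ contained in a layer satisfies $|\Theta\cap W|\leq|\Theta|/2$.
\item[\textup{(iii)}] $I(\Omega_1)\cup\cdots\cup I(\Omega_t)=I\setminus\{1\}$.
\item[\textup{(iv)}] $\Gamma$ is connected.
\end{enumerate}
\end{lemma}

\begin{prf}
The empty set is not splitting, by Lemma~\ref{lem:basic}(iii), and $|\U|\leq|\delta_\Omega(v)|$ for every $v\in V_1$. This gives (i).

For (ii), let $\U'$ be the set of umbrellas of colour $1$ through the edges of $\Theta$. Their union meets each layer in a copy of $\Theta$, so $\U\triangle\U'$ is splitting. Its size is $|\U|+|\Theta|-2|\Theta\cap W|$, and this is at least $|\U|$.

For (iii), the inclusion from left to right holds because the pieces lie in layers. If some $i\in I\setminus\{1\}$ were missing, the $i$th coordinate would be constant on every node of $\Gamma$. As $\Omega$ is the sum of these nodes, this would contradict Lemma~\ref{lem:basic}(iii).

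For (iv), note that $\Omega$ is the disjoint union, over the components of $\Gamma$, of the sums of their nodes. By minimality, it suffices to show that none of these sums is empty. A component with no umbrella of $\U$ is a single piece. If a component with umbrellas of $\U$ had an empty sum, deleting these umbrellas would give a smaller splitting set.
\end{prf}

Put $x=|\U|-1$. For $1\leq a\leq t$, put
$$k_a=|I(\Omega_a)|,\qquad E_a=E(\Omega_a),\qquad J_a=I(\Omega_a)\cap\bigcup_{b<a}I(\Omega_b),\qquad y_a=|J_a|,\qquad q_a=|\Omega_a\cap W|.$$
Each umbrella of $\U$ has one edge in each layer, so $q_a$ is the degree of $\Omega_a$ in $\Gamma$, and $1\leq q_a\leq x+1$. Let $\Gamma_a$ be the subgraph induced by $\U$ and $\Omega_1,\ldots,\Omega_a$. Divide the edges of $\Omega_a\cap W$ into {\em groups}, according to the component of $\Gamma_{a-1}$ that contains their umbrella. Let $\gamma_a$ be $q_a$ minus the number of groups. Finally, put $y=\sum_ay_a$ and $\gamma=\sum_a\gamma_a$.

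\begin{lemma}\label{lem:count}
Two edges in the same group of $\Omega_a\cap W$ agree outside $J_a$. We have $0\leq\gamma_a\leq q_a-1\leq x$, and $\gamma_a=0$ if $y_a=0$. In particular, $\gamma\leq xy$. Moreover,
\begin{align}
\gamma&=\sum_a(q_a-1)-x,\label{eq:gamma}\\
E(\Omega)&=m(x+y)-2\gamma+\sum_aE_a.\label{eq:excess}
\end{align}
\end{lemma}

\begin{prf}
Edges of $\Omega_a$ agree outside $I(\Omega_a)$. If $i\in I(\Omega_a)\setminus J_a$, the $i$th coordinate is constant on each node of $\Gamma_{a-1}$, hence on each component. This proves the first assertion. If $y_a=0$, all groups are thus singletons and $\gamma_a=0$. The bounds on $\gamma_a$ are immediate, and at most $y$ indices have $y_a>0$, so $\gamma\leq xy$.

Adding $\Omega_a$ to $\Gamma_{a-1}$ lowers the number of components by $q_a-\gamma_a-1$. This number goes from $x+1$ to $1$, which gives~\eqref{eq:gamma}. By Lemma~\ref{lem:dec}(iii), $\sum_ak_a=k-1+y$. Hence
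\begin{align*}
|\Omega|&=(m+2)(x+1)+\sum_a(k_am+2+E_a-2q_a)\\
&=(m+2)(x+1)+m(k-1+y)+\sum_aE_a-2(\gamma+x),
\end{align*}
which is~\eqref{eq:excess}.
\end{prf}

\subsection{Products of configurations}

An {\em anchored $k$-configuration} consists of $k$ colours of $n$ labelled points in $\R^{k-1}$, subject to two conditions. Each colour has two distinguished members $a_i$ and $-a_i$, its {\em anchors}. No set of fewer than $k$ points of distinct colours has $\zero$ in its convex hull. Hitting simplices and depth are defined as before. The configuration of maximum depth in~\cite{ABPPPS} is of this kind.

Let $\F_k$ be the set of integers $F$ such that some anchored $k$-configuration has depth $F+2$. Taking $n$ copies of the only point of $\R^0$ shows that $m\in\F_1$. By Lemma~\ref{lem:perturb}, $F+2\in\Sigma(d)$ for every $F\in\F_n$.

\begin{lemma}\label{lem:product}
If $F\in\F_p$ and $F'\in\F_q$, then for all integers $0\leq x\leq F$ and $0\leq y\leq F'$ we have
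$$F+F'+xF'+yF-2xy\in\F_{p+q}.$$
\end{lemma}

\begin{prf}
Take an anchored $p$-configuration of depth $F+2$. In a hitting simplex $e$, any convex weights $\lambda^e_v$ expressing $\zero$ are positive, and therefore unique. A {\em height} is a real function $h$ on the labelled points that takes opposite values on the two anchors of each colour. Put $h(e)=\sum_{v\in e}\lambda^e_vh(v)$. We claim that some height is positive on exactly $x+1$ hitting simplices and negative on the others.

Any $p-1$ of the vectors $a_i$ are linearly independent, since a dependence would, after changes of signs, express $\zero$ as a convex combination of anchors of fewer than $p$ distinct colours. So $a_1,\ldots,a_p$ have a unique dependence up to scaling, and it has full support. Exactly two hitting simplices thus consist of anchors only, and they are opposite. Set $h=1$ on the points of one and $h=-1$ on the points of the other.

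For each of the $F$ remaining hitting simplices, $h(e)$ is a nonconstant affine function of the heights of the non-anchor points, and its linear part has nonnegative coefficients. No two of these linear parts are proportional. Otherwise the two simplices would have the same non-anchor points, and eliminating these points would give a dependence among fewer than $p$ of the $a_i$. That dependence must be trivial, so the simplices would also have the same anchors. The $F$ functions therefore vanish on distinct hyperplanes. Move the non-anchor heights along a generic segment, from very negative to very positive values. The number of hitting simplices of positive height goes from $1$ to $F+1$ by unit steps, which proves the claim.

Choose likewise a height $h'$ on an anchored $q$-configuration of depth $F'+2$, positive on $y+1$ hitting simplices and negative on the others. In $\R^{p-1}\times\R\times\R^{q-1}$, place the points $v$ of the first configuration at $(v,h(v),\zero)$ and the points $w$ of the second at $(\zero,h'(w),w)$. Anchors remain opposite.

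A nontrivial nonnegative dependence among points of distinct colours restricts, on each of the two sides, to zero or to a positive multiple of the weights of a hitting simplex. The middle coordinate shows that both restrictions are nonzero, and that the two simplices have heights of opposite signs. Conversely, every such pair of simplices gives a dependence. We obtain an anchored $(p+q)$-configuration of depth $(x+1)(F'+1-y)+(F+1-x)(y+1)$, as required.
\end{prf}

\section{Proof of the main results}\label{sec:proof}

Theorems~\ref{thm:first} and~\ref{thm:bands} rest on the next statement. Its first assertion, $E\geq0$, is contained in~\cite[Theorem~2]{Sar15}, and the induction gives it again.

\begin{theorem}\label{thm:oct}
Let $\Omega$ be a minimal octahedral system with $k$ covered classes and excess $E$. Then $E\geq0$, and the following hold.
\begin{enumerate}
\item[\textup{(i)}] If $E<m^2/2$, there is an allowed pair $(s,c)$ such that $E=sm-2c$, $s\leq2E/m$, and $\Omega$ is a sum of at most $k+s$ umbrellas.
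\item[\textup{(ii)}] If $E<m$, then $E=0$ and $\Omega$ is a tree system on $I(\Omega)$.
\end{enumerate}
\end{theorem}

We first derive the geometric consequences.

\begin{prf}[Proof of Theorem~\ref{thm:bands}]
The first assertion follows from Lemma~\ref{lem:geom} and Theorem~\ref{thm:oct}(i) with $k=n$.

Conversely, write $(s,c)=\sum_{i=1}^\ell(x_i+y_i,x_iy_i)$ with nonzero terms. After merging the terms with $x_iy_i=0$ into one, we have $2\ell\leq s+1\leq n$. Since $x_i,y_i\leq s\leq m$, Lemma~\ref{lem:product} gives $2m+m(x_i+y_i)-2x_iy_i\in\F_2$. With $x=y=0$, the same lemma gives $\F_p+\F_q\subseteq\F_{p+q}$. Adding these $\ell$ elements of $\F_2$ and $n-2\ell$ copies of $m\in\F_1$, we get $nm+sm-2c\in\F_n$.
\end{prf}

\begin{prf}[Proof of Theorem~\ref{thm:first}]
Let $\overline\Omega$ be the system of a configuration of depth less than $d^2+d=nm+2+m$. No point is $\zero$, since otherwise the depth would be at least $(d+1)^d$. By Lemmas~\ref{lem:perturb} and~\ref{lem:geom} and Theorem~\ref{thm:oct}(ii), every edge of $\overline\Omega$ lies in a tree system on $\{1,\ldots,n\}$ that is minimal, covers all classes, and is contained in $\overline\Omega$.

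Suppose that two of these systems, $\Omega$ and $\Omega'$, are distinct. Both have $nm+2$ edges, so $U=\Omega\triangle\Omega'$ has fewer than $2m$ edges, half of them in $\Omega$. Now $U$ is a disjoint union of minimal systems, each of nonnegative excess. It must therefore be a single minimal system with one covered class, that is, an umbrella. Let $i$ be its colour. As $|U\cap\Omega|=n/2>1$, property (T1) shows that $U$ is the umbrella $U_i$ of $\Omega$. Then $\Omega'=\Omega\triangle U_i$ is a sum of umbrellas of colours other than $i$, contradicting Lemma~\ref{lem:basic}(iii).

Hence the nonempty set $\overline\Omega$ is a tree system on $\{1,\ldots,n\}$, and the depth is $d^2+1$. Every such system occurs, by Lemma~\ref{lem:realize}. A tree determines its system up to relabelling within the classes, and is determined by it by (T2). The number of trees is given by Cayley's formula. Finally, $d^2+d\in\Sigma(d)$ by Theorem~\ref{thm:bands} with $(s,c)=(1,0)$.
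\end{prf}

The proof of Theorem~\ref{thm:oct} uses two propositions, stated in the notation of Section~\ref{subsec:dec}. The first deals with a large splitting set, and the second with a value of $\gamma$ close to its maximum.

\begin{proposition}\label{prop:large}
Suppose that Theorem~\ref{thm:oct} holds for every piece. If $x>m/2$, then $E(\Omega)\geq m^2/2$.
\end{proposition}

\begin{prf}
Assume that $E(\Omega)<m^2/2$. By Lemma~\ref{lem:dec}(i) and $k\leq n$,
$$n(x+1)\leq|\Omega|<nm+2+m^2/2\leq n(3m/2+1),$$
so $x<3m/2$. Put $\varepsilon_a=my_a+E_a-2\gamma_a$. Then~\eqref{eq:excess} reads $E(\Omega)=mx+\sum_a\varepsilon_a$.

If $y_a=0$, then $\gamma_a=0$ and $\varepsilon_a\geq0$. If $y_a=k_a$, then Lemma~\ref{lem:dec}(ii) gives
$$2\gamma_a\leq2q_a-2\leq|\Omega_a|-2=my_a+E_a,$$
and again $\varepsilon_a\geq0$. Call the other indices {\em mixed}. A piece with a mixed index covers a class that no earlier piece covers. So does $\Omega_1$, whose index is not mixed. As the pieces cover $k-1$ classes in all, there are at most $k-2\leq m$ mixed indices.

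We claim that $\varepsilon_a$ is at least the negative number $m/2-x$ for every mixed $a$. If $my_a+E_a\geq2m$, then $\varepsilon_a\geq2m-2x\geq m/2-x$. Otherwise $y_a=1$ and $E_a<m$, so $\Omega_a$ is a tree system. Write $J_a=\{i\}$. By Lemma~\ref{lem:count} and (T1), every group with at least two edges lies in the umbrella $U_i$ of this tree system. This umbrella lies in a layer, so $|U_i\cap W|\leq n/2$ by Lemma~\ref{lem:dec}(ii). Hence $\gamma_a\leq n/2-1=m/2$ and $\varepsilon_a\geq0$, which proves the claim.

It follows that $E(\Omega)\geq mx+m(m/2-x)=m^2/2$, a contradiction.
\end{prf}

\begin{proposition}\label{prop:rect}
Suppose that every piece $\Omega_a$ is a tree system on $I(\Omega_a)$. If $\gamma>(x+y-1)^2/4$, then $\gamma=xy$.
\end{proposition}

\begin{prf}
We have $0<\gamma\leq xy$, so $x,y\geq1$. The hypothesis gives $\gamma>x(y-1)$ and $\gamma>(x-1)y$. By the first inequality and Lemma~\ref{lem:count}, exactly $y$ indices have $\gamma_a>0$, and therefore $y_a\leq1$ for all $a$. By the second, some index has $\gamma_a=x$. For this index, $\Omega_a\cap W$ is a single group of $x+1$ edges. Write $J_a=\{i\}$. It follows that any two edges of $W$ in the same layer differ only in the $i$th coordinate.

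We show that every $q_b$ is $1$ or $x+1$. By~\eqref{eq:gamma}, $\gamma$ is then a multiple of $x$, and $x(y-1)<\gamma\leq xy$ gives the result.

Suppose that $2\leq q_b\leq x$. By (T1), the tree system $\Omega_b$ has an umbrella $U$ of colour $i$ that contains all $x+1$ edges of $W$ in its layer. One of these edges, $e$, is not in $\Omega_b$. It is thus shared by $U$ and the umbrella of a neighbour $j$ of $i$ in the tree of $\Omega_b$. Delete $i$ from this tree, and let $R$ be the sum of the umbrellas in the component of $j$. Then $R$ consists of $e$ and a nonempty subset of $\Omega_b$. The first and $i$th coordinates are constant on $R$, so $R\cap W=\{e\}$ and $R\setminus\{e\}\subseteq\Omega$.

Since $\Omega$ is minimal and covers $V_1$, it has no nonempty octahedral subsystem inside a layer. Hence $e\notin\Omega$, and $e$ lies in another piece $\Omega_{b'}$. If $q_{b'}=1$, then $R\triangle\Omega_{b'}$ is such a subsystem, which is impossible. So $q_{b'}\geq2$, and by (T1) $U$ is also an umbrella of the tree system $\Omega_{b'}$. As all $y_a$ are at most $1$, the two trees share only the node $i$. The degrees of $i$ in them therefore add up to at most $n-2$. Some edge of $U$ then lies in both $\Omega_b$ and $\Omega_{b'}$, contradicting the disjointness of the pieces.
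\end{prf}

\begin{prf}[Proof of Theorem~\ref{thm:oct}]
For any given system, (ii) follows from (i). Indeed, if $E\leq m-1$, then $E<m^2/2$ and $s\leq1$. This forces $c=0$, so $E=sm$ and $s=0$, and Lemma~\ref{lem:tree} applies.

We use induction on $k$. For $k=1$, the system is an umbrella and we take $s=c=0$. Let $k\geq2$, and decompose $\Omega$ as in Section~\ref{subsec:dec}. The theorem holds for the pieces by Lemma~\ref{lem:dec}(iii). If $x>m/2$, Proposition~\ref{prop:large} leaves nothing to prove. Assume that $x\leq m/2$, and put
$$f=m(x+y)-2xy=mx+y(m-2x)\geq0.$$
By Lemma~\ref{lem:count}, $E\geq f+\sum_aE_a\geq0$.

Now let $E<m^2/2$. Then $f$ and all the $E_a$ are less than $m^2/2$. As $2f=m^2-(m-2x)(m-2y)$, both $x$ and $y$ are less than $m/2$, whence $f\geq m(x+y)/2$. Let $(s_a,c_a)$ be the pair given by (i) for $\Omega_a$, and put
$$s=(x+y)+\sum_as_a,\qquad c=\gamma+\sum_ac_a.$$
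Then $E=sm-2c$ by~\eqref{eq:excess}, and $E\geq f+\sum_aE_a\geq sm/2$. Furthermore, $\Omega$ is a sum of at most $x+1+\sum_a(k_a+s_a)=k+s$ umbrellas.

It remains to see that $(s,c)$ is allowed. Recall that $\gamma\leq xy\leq(x+y)^2/4$ and $c_a\leq s_a^2/4$.

Case 1: {\em at least two of the numbers $x+y,s_1,\ldots,s_t$ are positive.} Divide these numbers into two sets with positive sums $\alpha$ and $\beta$. Then
$$c\leq\lfloor\alpha^2/4\rfloor+\lfloor\beta^2/4\rfloor\leq(s-1)^2/4.$$
The last inequality is clear if $\alpha$ or $\beta$ is $1$. Otherwise it follows from $(s-1)^2-\alpha^2-\beta^2=2(\alpha-1)(\beta-1)-1>0$.

Case 2: {\em at most one of them is positive.} If some $s_a$ is positive, then $(s,c)=(s_a,c_a)$, which is allowed. Otherwise every piece has excess $0$ and is a tree system, and $(s,c)=(x+y,\gamma)$ is allowed by Proposition~\ref{prop:rect}.
\end{prf}

\section{The larger values of the depth}\label{sec:range}

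We need a supply of long arithmetic progressions in $\Sigma(d)$, and an obstruction near the maximum.

\begin{proposition}\label{prop:progression}
If $F\in\F_k$ and $j\geq0$, then $\F_{k+j}$ contains all integers congruent to $F$ modulo $m$ from $F+jm$ to $d^j(F+1)-1$. In particular, $d^k-1\in\F_k$ for every $k\geq1$.
\end{proposition}

\begin{prf}
The case $j=0$ is trivial, and the case $j=1$ is Lemma~\ref{lem:product} with $F'=m$ and $y=0$. To pass from $j$ to $j+1$, add $m$ to every term of the progression, and apply the case $j=1$ to its last term. The last assertion is obtained from $m\in\F_1$.
\end{prf}

\begin{proposition}\label{prop:top}
If $D\in\Sigma(d)$ and $D\not\equiv2\pmod m$, then $d^n+1-D\geq2(d-2)^{n/2}$.
\end{proposition}

\begin{prf}
Take a generic configuration of depth $D$, with system $\Omega$. The linear hyperplanes orthogonal to its points divide $\R^d$ into relatively open cones $C$. Let $p_i(C)$ be the number of points $v\in\S_i$ with $u\cdot v>0$ for $u\in C$.

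For a set $\sigma$ of at most one point of each colour, put $K_\sigma=\{u:u\cdot v>0\mbox{ for all }v\in\sigma\}$. This open convex set is empty exactly when $\sigma$ is a hitting simplex. Otherwise, Euler's relation gives $\sum_{C\subseteq K_\sigma}(-1)^{d-\dim C}=1$. Expanding the product below, we get
$$\sum_C(-1)^{d-\dim C}\prod_{i=1}^n(p_i(C)-1)=\sum_{\sigma:\,K_\sigma\neq\emptyset}(-1)^{n-|\sigma|}=d^n-D.$$
The cone $\{\zero\}$ contributes $-1$. Every other cone has $1\leq p_i(C)\leq d$ for all $i$, and contributes a multiple of $m$ if some $p_i(C)$ is $1$ or $d$. Since $d^n+1-D\not\equiv0\pmod m$, there is a cone $C$ with $2\leq p_i(C)\leq d-1$ for all $i$.

Fix $u\in C$, and put $P_i=\{v\in\S_i:u\cdot v>0\}$ and $Q_i=\S_i\setminus P_i$. A hitting simplex has $\zero$ in its interior, so $\Omega$ meets neither $\prod_iP_i$ nor $\prod_iQ_i$.

Let $Z$ be the $\mathbb F_2$-span of the boxes. As noted in~\cite{DMS14}, it is the tensor product of the spaces of even subsets of the $V_i$, and so has dimension $d^n$. A subset of $\Omega$ is orthogonal to the image of the restriction map $Z\to\mathbb F_2^\Omega$ if and only if it is octahedral. By Lemma~\ref{lem:geom}, this image has dimension $D-1$, and the kernel has dimension $d^n+1-D$. The kernel contains the boxes inside $\prod_iP_i$ and those inside $\prod_iQ_i$, and these two products are disjoint. Writing $p_i=p_i(C)$, we conclude that
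$$d^n+1-D\geq\prod_i(p_i-1)+\prod_i(d-p_i)\geq2\prod_i\sqrt{(p_i-1)(d-p_i)}\geq2(d-2)^{n/2}.$$
\end{prf}

\begin{prf}[Proof of Theorem~\ref{thm:range}]
We begin with (i). Let $D=nm+2+E$ be admissible and in the stated range. Then $E\geq m^2/2$, and $E$ is even if $m$ is even. Let $r$ be the remainder of $E$ modulo $m$, and put $x=\lfloor(m-1)/2\rfloor$. Since $m-2x$ is $1$ for odd $m$ and $2$ for even $m$, the number $y=r/(m-2x)$ is an integer between $0$ and $m$. Put $E_0=m(x+y)-2xy=mx+r$. Then $E_0\leq E$, and $2m+E_0\in\F_2$ by Lemma~\ref{lem:product}. By Proposition~\ref{prop:progression}, $\F_n$ contains all integers congruent to $E$ modulo $m$ from $nm+E_0$ to $d^{d-1}(2m+E_0+1)-1$. This last number is at least $d^d-1$.

Next, choose $0\leq c<m$ with $2c\equiv E\pmod m$, and put $p=\lfloor d/2\rfloor$ and $q=\lceil d/2\rceil$. Lemma~\ref{lem:product}, applied to $F=d^p-1$ and $F'=d^q-1$ with $x=F-1$ and $y=c$, gives
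$$H=d^d-d^q-c(d^p-3)\in\F_d.$$
We have $H\equiv E\pmod m$ and $H\leq d^d-1$. The progression from $H+m$ to $d(H+1)-1$, given by Proposition~\ref{prop:progression}, therefore leaves no gap after the previous one. Moreover,
$$d^{d+1}-dH\leq d\left(d^q+(d-2)d^p\right)\leq d^{d/2+2}.$$
Indeed, the middle term is $(d-1)d^{d/2+1}$ for even $d$, and is at most $2d^{(d+3)/2}$ for odd $d$. Hence $D-2$ lies in one of the two progressions, and $D\in\Sigma(d)$.

We turn to (ii). Let $d$ be large, and put $m'=m$ for odd $m$ and $m'=m/2$ for even $m$. By (i), we need only consider admissible integers $D=d^2+1+E$ with $0\leq E<m^2/2$. There is a unique way to write $E=sm-2c$ with integers $s$ and $0\leq c<m'$, and then $0\leq s\leq m$.

Suppose that $s<2\sqrt c$. Any expression $E=s'm-2c'$ with $c'\geq0$ and $s'\leq m$ has $s'=s+j$ and $c'=c+jm/2$ for some $j\geq0$. Then
$$s'^2/4=s^2/4+j(s+s')/4<c+jm/2=c'.$$
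Thus $(s',c')$ is not allowed, and $D\notin\Sigma(d)$ by Theorem~\ref{thm:bands}.

Suppose instead that $s\geq2\sqrt c+7c^{1/4}$. If $c=0$, the pair $(s,c)$ is rectangular. Otherwise, write $c=a^2+b^2+g$ with $a=\lfloor\sqrt c\rfloor$ and $b=\lfloor\sqrt{c-a^2}\rfloor$. Then $b\leq\sqrt{2a}$ and $0\leq g\leq2b$, so
$$2a+2b+g+1\leq2\sqrt c+4\sqrt2\,c^{1/4}+1\leq s.$$
Hence $(s,c)$ is the sum of $(2a,a^2)$, $(2b,b^2)$, $(g+1,g)$, and a pair $(z,0)$ with $z\geq0$, all rectangular. In both cases, $D\in\Sigma(d)$ by Theorem~\ref{thm:bands}.

The second criterion shows that every missing value of $E$ is at most $(2+o(1))m\sqrt{m'}$. The first, with $c=m'-1$ and the largest $s<2\sqrt c$, gives a missing value equal to $(2+o(1))m\sqrt{m'}$. This proves (ii). For each $c$, only $O(m^{1/4})$ values of $s$ escape both criteria, which gives the count $O(d^{5/4})$ stated in the introduction.

Finally, the congruence in (iii) is necessary by Proposition~\ref{prop:top}. It is sufficient because Proposition~\ref{prop:progression}, applied to $m\in\F_1$, puts in $\Sigma(d)$ every integer congruent to $2$ modulo $m$ from $d^2+1$ to $d^{d+1}+1$.
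\end{prf}

\end{document}
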